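\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}

\title{Exact Mobile Discrete Breathers in Two-Dimensional Nonlinear Schr\"odinger Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the two-dimensional anisotropic Salerno lattice has exact mobile discrete breathers of small amplitude. The couplings are arbitrary, and the standard discrete nonlinear Schr\"odinger (DNLS) and Ablowitz--Ladik equations are included. Each solution consists of a core, localized in both directions, and a background that is exponentially small in the inverse amplitude. On large periodic lattices such solutions exist in every rational direction. On the infinite lattice they exist under an explicit condition on the velocity, which can always be met along the strong coupling axis and in infinitely many oblique directions. There the background has zero density, so it contains no plane wave. For the DNLS equation we also prove that the breathers are linearly unstable, with a growth rate proportional to the cube of the amplitude.
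\end{abstract}

\section{Introduction}

We give an existence proof for breathers that move forever, with constant velocity, through a two-dimensional nonlinear Schr\"odinger lattice. Our starting point is the numerical work of G\'omez-Garde\~nes, Flor\'{\i}a and Bishop \cite{GFB}. These authors continued one-dimensional mobile breathers \cite{GFPB} in the transversal coupling, on finite periodic lattices. They found cores that move along the strong coupling axis over a finite sum of plane waves, and that suffer a quasi-collapse instability as the coupling grows. They left motion in other directions as an open problem.

Pinned breathers are known to exist both at weak coupling \cite{MA} and near the continuum limit \cite{BP,JW}. Mobility is harder, because a moving core always resonates with some linear waves. In one dimension, centre manifold methods give travelling pulses with small tails in oscillator chains \cite{IK,JS}, and normal forms for Schr\"odinger chains \cite{PR}. Bernier and Faou \cite{BF} constructed approximate travelling waves of the one-dimensional DNLS equation and controlled them over long finite times.

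In two dimensions the quasi-collapse of broad moving pulses was observed in \cite{Chr}. Ar\'evalo \cite{Ar} derived approximate solitons moving in arbitrary directions and found them to be weakly unstable. Further numerical work is reviewed in \cite{JJ}. The rigorous travelling waves of \cite{FR} are extended states. To our knowledge, no exact mobile solution with a core localized in both directions has been proved to exist in these lattices.

Our results concern cores of amplitude $\eps\ll1$ and width $1/\eps$.
\begin{itemize}
\item[(i)] On the infinite lattice, mobile breathers exist at all frequencies near the band edge, provided the velocity satisfies the inequality (\ref{cond}). The background has exponentially small norm in every transversal strip of unit width (Theorem~\ref{inf}).
\item[(ii)] On periodic lattices with sides between $K_0/\eps$ and $e^{c/\eps}$, they exist in every rational direction. Within the range of group velocities, only a discrete set of speeds and an exponentially small set of frequencies are excluded (Theorem~\ref{per}).
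\item[(iii)] For the DNLS equation, on the infinite lattice and on periodic lattices with sides at least $\eps^{-3}$, they have a positive Floquet exponent $(\tau_*+o(1))\eps^3$ (Theorem~\ref{uns}).
\end{itemize}

Several of our tools have precedents. Approximate solitons with bounded spectrum and exponentially small error appear in \cite{BF}. Confining tails by reversibility and a conserved quantity is an idea used for Klein--Gordon equations in \cite{GS,Lu}. Removing resonant frequencies by following eigenvalues is standard \cite{CW}, and our instability calculation is of the Vakhitov--Kolokolov type \cite{GSS}. The step that is particular to the present problem is to find lines across which all resonant waves carry norm in the same sense, and to turn this into a global a priori bound.

The paper is organized as follows. Section~\ref{prel} introduces the model and describes the resonant waves. Section~\ref{core} constructs the core. Section~\ref{mob} states and proves the three theorems, and Section~\ref{concl} lists what remains open.

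\section{Travelling solutions and preliminary results}\label{prel}

\subsection{The anisotropic Salerno lattice}

Let $C_1,C_2>0$ and $\mu,\nu\ge0$, with $\mu+\nu>0$. The model of \cite{GFB} is
\begin{equation}\label{sal}
i\dot\Phi_n=-(1+\mu|\Phi_n|^2)(\Delta\Phi)_n-2\nu|\Phi_n|^2\Phi_n,\qquad
(\Delta\Phi)_n=\sum_{j=1}^2C_j(\Phi_{n+e_j}+\Phi_{n-e_j}).
\end{equation}
The DNLS equation is the case $\mu=0$. We take $n\in\Z^2/\Lambda$. For a periodic lattice $\Lambda=N_1\Z\times N_2\Z$ and $N=\min N_j$. For the infinite lattice $\Lambda=\{0\}$ and $N=\infty$.

Fix a velocity $v=p/T$, where $p\in\Z^2$ is primitive, $T>0$ and $|v_j|<2C_j$. By reflection we may assume $v_j\ge0$. We seek solutions
\begin{equation}\label{ans}
\Phi_n(t)=e^{i\omega t}u(n-vt).
\end{equation}
They satisfy $\Phi_{n+p}(t+T)=e^{i\omega T}\Phi_n(t)$. For the dense set of frequencies with $\omega T/2\pi=q/j$ rational, they are therefore $(jp_1,jp_2,q)$-resonant in the sense of \cite{GFB}. Writing $u'=v\cdot\nabla u$, the profile equation is
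\begin{equation}\label{prof}
\cL u=F(u),\qquad \cL u=\omega u+iu'-\Delta u,\qquad F(u)=|u|^2(2\nu+\mu\Delta)u .
\end{equation}

The profile is defined on the union of parallel lines
\[
G=\Z^2+\R v=\{x:p^\perp\cdot x\in\Z\},\qquad p^\perp=(-p_2,p_1).
\]
We regard $L^2(G/\Lambda)$ as a real Hilbert space, with scalar product $\langle\cdot,\cdot\rangle$ and norm
\[
\|u\|^2=\frac1T\int_0^T\sum_{n\in\Z^2/\Lambda}|u(n-vt)|^2dt .
\]
The space $H^1(G/\Lambda)$ has the norm $\|u\|+\|u'\|$. Sobolev's inequality in $t$ gives
\begin{equation}\label{sob}
\sup_t\sum_n|u(n-vt)|^2\lesssim\|u\|_{H^1}^2 .
\end{equation}
Implied constants may depend on $C_j,\mu,\nu,v$, but never on $\eps$ or $\Lambda$.

Wave vectors on $G$ belong to the cylinder $\R^2/2\pi\Z p^\perp$. The \emph{spectrum} of a function is the support of its Fourier transform. By Poisson summation, restriction from $\R^2/\Lambda$ to $G/\Lambda$ is an $L^2$ isometry on functions with spectrum in a given disc of radius less than $\pi$. We identify such functions with their restrictions.

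We call $u$ \emph{symmetric} if $u(-x)=\overline{u(x)}$. This property is preserved by $F$ and by Fourier multipliers with real symbols. All function spaces consist of symmetric functions, except in Lemma~\ref{count} and Subsection~\ref{stab}.

\subsection{Resonant plane waves}

The symbol of $\cL$ is $D(k)=\omega-v\cdot k-\Omega(k)$, where $\Omega(k)=\sum_j2C_j\cos k_j$. Define $s_j\in(0,\pi/2]$ and $\kappa_j$ by
\[
\cos s_j=v_j/2C_j,\qquad \kappa_j=\pi/2-s_j .
\]
Then $\kappa$ is a nondegenerate local minimum of $D$. We work just beyond the band edge $\omega_0$:
\[
\omega=\omega_0+\eps^2,\qquad\omega_0=v\cdot\kappa+\Omega(\kappa),\qquad D=D_0+\eps^2 .
\]
The resonant set $\Sigma=\{D_0=0\}\setminus\{\kappa\}$ is compact in the cylinder. Let $B_\varrho$ be the disc of radius $\varrho$ about $\kappa$, and fix $r\le1/2$ such that $D_0\asymp|k-\kappa|^2$ on $B_{2r}$.

Write $k_j=\pi/2+t_j+2\pi l_j$, with $|t_j|\le\pi$ and $l\in\Z^2$. Then
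\begin{equation}\label{D0}
D_0(k)=\sum_j2C_j\,[d_j(t_j)+d_j(s_j)]-\frac{2\pi}{T}\,p\cdot l,\qquad d_j(t)=\sin t-t\cos s_j .
\end{equation}
Put
\[
M_j=4C_j(\sin s_j-s_j\cos s_j)>0 .
\]
We call $v$ \emph{regular} if none of $TM_1$, $TM_2$, $T(M_1+M_2)$ belongs to $2\pi\Z$. The critical points of $D_0$ are $t_j=\pm s_j$, so for regular $v$ we have $\nabla D\ne0$ on $\Sigma$. Each $TM_j$ increases strictly with $T$. Hence in each direction only a discrete set of speeds is not regular.

On the infinite lattice we need the stronger condition
\begin{equation}\label{cond}
T(M_1+M_2)<2\pi .
\end{equation}
Label the axes so that $p_1/C_1\ge p_2/C_2$, and let $T$ decrease to $p_1/2C_1$. One sees that (\ref{cond}) holds on a nonempty interval of speeds in the direction $p$ exactly when
\begin{equation}\label{dir}
p_1\frac{C_2}{C_1}(\sin s-s\cos s)<\pi,\qquad\cos s=\frac{p_2C_1}{p_1C_2}.
\end{equation}
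This covers the following cases.
\begin{itemize}
\item[(i)] The first axis if $C_2<\pi C_1$, and so always the strong coupling axis.
\item[(ii)] On the isotropic lattice, all directions with $p_1,p_2\le3$.
\item[(iii)] Infinitely many directions for any couplings. For $p_2=\lceil p_1C_2/C_1\rceil-1$ the left side of (\ref{dir}) is $O(p_1^{-1/2})$, and cancelling a common factor only lowers it.
\item[(iv)] Any given oblique direction, if $C_2/C_1$ is close to $p_2/p_1$.
\end{itemize}

Let $b_j=1/(2C_j-v_j)$. The coordinates $z=b\cdot x$ and $m=p^\perp\cdot x$ identify $G$ with $\R\times\Z$. The dual coordinates are defined by $k=\zeta b+\theta p^\perp$, with $\theta\in\R/2\pi\Z$. The first lemma says that, seen from the core, all resonant waves cross the lines $z=\mathrm{const}$ in the same sense.

\begin{lemma}\label{curve}
Assume (\ref{cond}). For small $\eps>0$ the zero set of $D$ is a smooth graph $\zeta=K(\theta)$, and $\sigma(\theta):=-\partial_\zeta D(K(\theta),\theta)\gtrsim1$.
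\end{lemma}

\begin{proof}
Suppose that $D_0(k)=0$ and
\[
\partial_\zeta D(k)=\sum_j\frac{\cos t_j-\cos s_j}{1-\cos s_j}\ge0 .
\]
Both terms are at most $1$, so both are at least $-1$. This means $\cos^2(t_j/2)\ge\cos s_j$, and therefore
\[
d_j(|t_j|)\ge\sin|t_j|-|t_j|\cos^2(t_j/2)\ge0 .
\]
The odd function $d_j$ attains its maximum over $[0,\pi]$ only at $s_j$. So the sum in (\ref{D0}) lies in $[0,M_1+M_2]$, and it vanishes only if $t_j=-s_j$ for both $j$. By (\ref{cond}) we must have $p\cdot l=0$, and then $k=\kappa$ on the cylinder.

Thus $\partial_\zeta D<0$ on $\Sigma$. For fixed $\theta$, the function $D_0$ runs from $+\infty$ to $-\infty$ and does not change sign at $\kappa$. It therefore has exactly one zero in $\Sigma$. Adding $\eps^2$ removes the zero at $\kappa$, and the graph persists by compactness and the implicit function theorem.
\end{proof}

The second lemma says that nearly resonant waves have little weight on the core. Put $\langle y\rangle=(1+|y|^2)^{1/2}$ and
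\[
\psi(x)=\langle\eps\,\mathrm{dist}(x,\Lambda)\rangle^{-1}.
\]

\begin{lemma}\label{count}
Let $v$ be regular, $\eps$ small and $\eps N\ge1$. If $w\in L^2(G/\Lambda)$ has spectrum in $E_t=\{|D|\le t\}\setminus B_{r/2}$, then
\[
\|\psi^2w\|^2\lesssim\eps^{-1}(t+1/N)\|w\|^2 .
\]
\end{lemma}

\begin{proof}
We may assume $t\le\eps$, so that $E_t$ is close to $\Sigma$. In a disc of radius $\eps$ centred in $E_t$, some $|\partial_jD|$ is bounded below. Segments parallel to $e_j$ then meet $E_t$ in sets of diameter $O(t)$. Hence the part of $E_t$ in the disc has Plancherel measure $O(\eps(t+1/N))$. On a periodic lattice this measure is the number of wave vectors divided by $N_1N_2$.

Choose $\varphi\in L^1(\R^2)$ with $\varphi\ge\langle y\rangle^{-4}$ and spectrum in the unit disc. To obtain it, convolve $\langle y\rangle^{-4}$ with a suitable nonnegative Schwartz function having such a spectrum. Then $\|\psi^2w\|^2\le\int_G\varphi(\eps x)|w|^2$. The right side is a quadratic form in $\hat w$, whose kernel is $O(\eps^{-2})$ and vanishes for $|k-k'|>\eps$. Schur's test gives the result.
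\end{proof}

\section{The localized core}\label{core}

Put $a_j=C_j\cos\kappa_j>0$ and $g=2\nu+\mu\Omega(\kappa)>0$. We use the slow variable $y=\eps x$, with dual variable $\xi$, and write a multiplier and its symbol alike. Let $\ell_0=1+\sum_ja_j\xi_j^2$, and let $U_0$ be the positive even decaying solution of
\[
\ell_0U_0=gU_0^3 .
\]
After rescaling the axes this is the Townes soliton. It decays exponentially with all its derivatives. We use the following theorem of Weinstein and Kwong \cite{We,Kw}. On $H^2(\R^2;\mathbb C)$ the operator
\[
\cB_0W=\ell_0W-gU_0^2(2W+\overline W)
\]
has kernel spanned over $\R$ by $iU_0,\partial_1U_0,\partial_2U_0$, and it is nonnegative on purely imaginary functions. In particular, its kernel contains no nonzero symmetric function.

Let $0\le\chi\le1$ be smooth, supported in $B_r$ and equal to $1$ on $B_{r/2}$. Let $P$ and $\Gamma$ be the multipliers $\chi$ and $\chi/D$. Let $Q_0$ be the sum of the $\Lambda$-translates of $\eps e^{i\kappa\cdot x}U_0(\eps x)$. The symbol $o(1)$ refers to the limit $\eps+1/(\eps N)\to0$.

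\begin{lemma}\label{Q}
If $\eps+1/(\eps N)$ is small, the equation $Q=\Gamma F(Q)$ has a symmetric solution on $\R^2/\Lambda$ with the following properties. Here $\cV$ is the derivative of $F$ at $Q$.
\begin{itemize}
\item[(i)] $\|Q-Q_0\|+\eps^{-1}\|Q-Q_0\|_\infty=o(1)$, and $|Q|+|Q'|\lesssim\eps\psi^2$.
\item[(ii)] The residual $f=F(Q)-\cL Q$ satisfies $|f|\lesssim\eps^3\eta\,\psi^4$, where $\eta=e^{-c_0/\eps}$ and $c_0>0$.
\item[(iii)] $1-\cV\Gamma$ has a uniformly bounded inverse on $L^2(G/\Lambda)$.
\item[(iv)] For fixed $\Lambda$, $Q$ is real analytic in $\omega$, and $|\partial_\omega Q|+|\partial_\omega Q'|\lesssim1/\eps$.
\item[(v)] For $\Lambda=\{0\}$ write $Q=\eps e^{i\kappa\cdot x}U(\eps x)$. Then $U\to U_0$ in the Schwartz space.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Existence.} Put $Q=\Gamma h$ and $h=\eps^3e^{i\kappa\cdot x}Z(\eps x)$. The equation $h=F(\Gamma h)$ becomes
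\begin{equation}\label{Z}
Z=|\gamma Z|^2\,\tilde\gamma Z,\qquad
\gamma=\eps^2\frac{\chi}{D}(\kappa+\eps\xi),\qquad
\tilde\gamma=(2\nu+\mu\Omega(\kappa+\eps\xi))\gamma ,
\end{equation}
and the envelope of $Q$ is $U=\gamma Z$. We solve (\ref{Z}) in $L^2$ of a cell of $\eps\Lambda$, with the boundary phases imposed by $e^{i\kappa\cdot x}$. For $\Lambda=\{0\}$ the cell is the plane. Taylor's formula gives
\begin{equation}\label{sym}
|\gamma-1/\ell_0|+|\tilde\gamma-g/\ell_0|\lesssim\eps^{1/2}\langle\xi\rangle^{-3/2},\qquad
|\partial^\alpha\gamma|+|\partial^\alpha\tilde\gamma|\lesssim_\alpha\langle\xi\rangle^{-2}.
\end{equation}
The embedding $H^{3/2}\subset L^\infty$ is uniform on large cells. So the cubic map in (\ref{Z}) differs from its limit by $O(\eps^{1/2})$, in $C^2$ on bounded subsets of $L^2$.

Let $U_*$ be the envelope of $Q_0$. Then $\ell_0U_*$ solves the limit equation up to $o(1)$. The linearization there is $\cB_*\ell_0^{-1}$, where
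\[
\cB_*W=\ell_0W-g(2|U_*|^2W+U_*^2\overline W).
\]
It is the identity plus a compact operator, and we claim that it is uniformly bounded below. Otherwise there are cells exhausting the plane, and symmetric $W_i$ with $\|W_i\|_{H^2}=1$ and $\cB_*W_i\to0$. A subsequence converges locally in $L^2$ to a symmetric element of $\ker\cB_0$, hence to zero. The potential terms then tend to zero in $L^2$, so $\ell_0W_i\to0$, a contradiction.

The contraction principle now gives a solution of (\ref{Z}) within $o(1)$ of $\ell_0U_*$. It is unique in a ball of fixed radius, and its linearization has a uniformly bounded inverse. This proves the first part of (i).

\emph{Proof of (iii) and (iv).} The linearization just mentioned is $1-\cV\Gamma$ on $\R^2/\Lambda$. On both $\R^2/\Lambda$ and $G/\Lambda$, the operator $\cV\Gamma$ is uniformly bounded and maps into the common subspace $S$ of functions with spectrum in $B_{3r}$. The inverse on $G/\Lambda$ is therefore
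\[
1+\big((1-\cV\Gamma)|_S\big)^{-1}\cV\Gamma .
\]
Analyticity follows from local uniqueness and the implicit function theorem for $h=F(\Gamma h)$. Differentiation gives $(1-\cV\Gamma)\partial_\omega h=\cV(\partial_\omega\Gamma)h$. Since $\|h\|+\|\cV\|\lesssim\eps^2$ and $\|\partial_\omega\Gamma\|\le\eps^{-4}$, we get $\|\partial_\omega h\|\lesssim1$. The norms of $\Gamma$ and $\partial_\omega\Gamma$ from $L^2$ to $L^\infty$ are $O(\eps^{-1})$ and $O(\eps^{-3})$, which bounds $\partial_\omega Q$. On functions with spectrum in $B_r$, the derivative $v\cdot\nabla$ is convolution with a fixed Schwartz function. So the bounds for primed quantities in (i) and (iv) follow from the unprimed ones.

\emph{Decay.} By (\ref{sym}), the kernels of $\gamma$ and $\tilde\gamma$ are uniformly bounded in $L^1(\langle y\rangle^jdy)$ for each $j$. Let $\varpi=\min(\psi^{-2},R)$. Splitting at distance $\varrho$ from $\eps\Lambda$, equation (\ref{Z}) gives
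\[
\|\varpi Z\|_\infty\lesssim\langle\varrho\rangle^2+\|\varpi Z\|_\infty\sup_{\mathrm{dist}(y,\eps\Lambda)\ge\varrho}|U|^2 ,
\]
uniformly in $R\ge1$. For a large fixed $\varrho$ the last term can be absorbed. Letting $R\to\infty$ gives $|Z|+|U|\lesssim\psi^2$, which completes (i). Repeated substitution in (\ref{Z}) gives the same bound with every power of $\psi$.

\emph{The residual.} By (\ref{sym}) and the Cauchy--Schwarz inequality, $I=\int|\hat U|$ is bounded. Here integrals are taken with the Plancherel measure. The function $Y(a)=\int_{|\xi|>R}e^{a|\xi|}|\hat U|$ is continuous, because the spectrum is bounded. From (\ref{Z}),
\[
Y(0)\le CR^{-2}I^3,\qquad Y(a)\le CR^{-2}(eI+Y(a))^3\quad(0\le a\le1/R).
\]
Fix $R$, independent of $\eps$ and $\Lambda$, with $CR^{-2}(eI+1)^3<1$. Then $Y$ never reaches $1$. Thus $\int e^{|\xi|/R}(|\hat U|+|\hat Z|)\lesssim1$.

Since $f=(1-P)h$, it follows that $|f|\lesssim\eps^3e^{-r/(2R\eps)}$. Also $|f|\lesssim\eps^3\psi^6$. The two bounds give (ii) with $c_0=r/(6R)$. Finally, $U$ has bounded derivatives of all orders and uniform decay of all orders. Interpolation with (i) gives (v).
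\end{proof}

\section{Breathers moving in rational directions}\label{mob}

We now correct $Q$ to an exact solution $u=Q+w$ of (\ref{prof}). The background $w$ must satisfy
\begin{equation}\label{w}
\cL w=f+\cV w+F_2(w)+F(w),
\end{equation}
where $F_2$ collects the terms that are quadratic in $w$ and linear in $Q$.

\subsection{Structure on the infinite lattice}

\begin{theorem}\label{inf}
Let $\Lambda=\{0\}$ and assume (\ref{cond}). There are $c,\eps_0>0$ with the following property. For every $0<\eps<\eps_0$, and every $A\in\ell^2(\Z)$ with $A_{-m}=\overline{A_m}$ and $|A|_2\le\eps^8$, equation (\ref{sal}) has a solution
\[
\Phi_n(t)=e^{i\omega t}\,[\,Q(n-vt)+w(n-vt)\,],\qquad\omega=\omega_0+\eps^2,
\]
such that
\begin{equation}\label{strip}
\sup_{t,s\in\R}\ \sum_{n:\ s\le b\cdot n\le s+1}|w(n-vt)|^2\lesssim\big(e^{-c/\eps}+\eps^{-4}|A|_2\big)^2 .
\end{equation}
Different $A$ give different solutions.
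\end{theorem}

Here $|\cdot|_2$ is the norm of $\ell^2(\Z)$. By (\ref{strip}), the sum of $|w|^2$ over a disc of radius $R$ is $O(R)$. A plane wave would contribute a multiple of $R^2$.

We view functions on $G$ as maps $z\mapsto w(z)\in\ell^2(\Z)$, and $K$ and $\sigma$ as multipliers on $\ell^2(\Z)$. Let $X$ be the space of bounded continuous maps, with norm $\sup_z|w(z)|_2$. Let $Y$ be the space with norm $\|\langle\eps z\rangle w\|$.

First we construct a right inverse of $\cL$. By Lemma~\ref{curve},
\[
\frac{1-\chi}{D}=\frac1{\sigma\,(K-\zeta)}+\rho ,
\]
where $\rho$ is smooth, and $\rho$ and all its derivatives are $O(\langle\zeta\rangle^{-1})$ uniformly in $\eps$. Hence the kernel of $\rho$ is bounded in $L^1(G)$. The kernel of $\Gamma$ has norm $O(\eps^{-2})$ in $L^1(\R^2)$ by (\ref{sym}), and so also in $L^1(G)$, because its spectrum lies in $B_r$. Define
\[
\cR=\Gamma+\rho+\mathcal I,\qquad
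\mathcal Ih(z)=-i\sigma^{-1}\int_0^ze^{iK(z-z')}h(z')\,dz' .
\]
This operator preserves symmetry. We have $(K+i\partial_z)\mathcal I=\sigma^{-1}$, and $\cL$ is the product of $K+i\partial_z$ with the smooth multiplier $D/(K-\zeta)$. Therefore $\cL\cR=1$ and $\cL(e^{iKz}A)=0$. Moreover,
\begin{equation}\label{R}
|\cR h(z)|_2\lesssim\eps^{-2}\langle\eps z\rangle\|h\|_X,\quad
\|\mathcal Ih\|_X\lesssim\eps^{-1/2}\|h\|_Y,\quad
\|\cR h\|_X\lesssim\eps^{-2}\|h\|_Y .
\end{equation}
For the last bound, note that $\Gamma$ and $\rho$ map $L^2$ into $H^1\subset X$.

\begin{lemma}\label{lin}
There is a real linear map $w=\mathcal S(A,f_1)$, defined for symmetric $A\in\ell^2(\Z)$ and $f_1\in X$, such that
\[
\cL w=\cV w+f_1,\qquad w=e^{iKz}A+\cR\cL w,\qquad
|w(z)|_2\lesssim\eps^{-3}\langle\eps z\rangle(|A|_2+\|f_1\|_X).
\]
\end{lemma}

\begin{proof}
Put $w=e^{iKz}A+\cR(f_1+h)$. We must solve
\[
(1-\cV\cR)h=\cV(e^{iKz}A+\cR f_1)
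\]
in $Y$. By Lemma~\ref{Q}(i),
\[
\|\cV w\|_Y\lesssim\eps^2\|w\|,\qquad
\|\cV w\|_Y\lesssim\eps^{3/2}\sup_z\langle\eps z\rangle^{-1}|w(z)|_2 .
\]
The first bound and Lemma~\ref{Q}(iii) show that $(1-\cV\Gamma)^{-1}=1+\cV\Gamma(1-\cV\Gamma)^{-1}$ is uniformly bounded on $Y$. The two bounds and (\ref{R}) show that $\cV(\rho+\mathcal I)$ has norm $O(\eps)$ on $Y$. So a Neumann series gives $h$, with $\|h\|_Y\lesssim\eps^{-1/2}(|A|_2+\|f_1\|_X)$. Now apply (\ref{R}).
\end{proof}

The lemma allows $w$ to grow linearly in $z$. We shall exclude this growth by conservation of norm.

\begin{proof}[Proof of Theorem~\ref{inf}]
\emph{A truncated problem.} Let $\varphi_R=\varphi(z/R)\mathbf 1_{|m|\le R}$. Here $0\le\varphi\le1$ is smooth, even, supported in $[-1,1]$ and equal to $1$ near $0$. Let $X_R$ be the analogue of $X$ on the box
\[
|z|\le R+b_1+b_2,\qquad|m|\le R+p_1+p_2 ,
\]
which contains the support of $\varphi_R$ and its lattice neighbours. For $w\in X_R$ put
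\[
\mathcal Tw=\mathcal S\big(A,\ f+\varphi_R(F_2(w)+F(w))\big).
\]
Restricted to the box, $\mathcal T$ is a continuous map of $X_R$. It is compact, because the box has finitely many rows and the equation bounds $\partial_z\mathcal Tw$. Set
\[
\delta=\eps^{-4}(|A|_2+\eta)\le2\eps^4,\qquad\alpha=|A|_2+\eta+\delta^2\le3\eps^4\delta .
\]
Suppose that $w=\lambda\mathcal Tw$ on the box, with $0\le\lambda\le1$ and $\|w\|_{X_R}\le\delta$. Extend $w$ to $G$ by this formula. We claim that, uniformly in $R$ and $\lambda$,
\begin{equation}\label{apriori}
\|w\|_X^2\lesssim\eps^{-6}\alpha^2+\delta^3\lesssim\eps^2\delta^2 .
\end{equation}

With $\beta=\lambda\varphi_R$ we have
\begin{equation}\label{trunc}
\cL w=\beta F(w)+h_0,\qquad h_0=\cV w+\lambda f+\beta F_2(w).
\end{equation}
Lemmas~\ref{Q} and~\ref{lin} give
\[
|w(z)|_2\lesssim\eps^{-3}\langle\eps z\rangle\alpha,\qquad
|\cV w(z)|_2+|f(z)|_2\lesssim\eps^{-1}\langle\eps z\rangle^{-3}\alpha .
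\]
The bound on the box gives $\sum_m\beta|w||F_2(w)|\lesssim\eps\langle\eps z\rangle^{-2}\delta^3$. Consequently
\begin{equation}\label{src}
\|\cL w\|_X\lesssim\eps^{-1}\alpha,\qquad
\int_\R\sum_m|w||h_0|\,dz\lesssim\eps^{-5}\alpha^2+\delta^3 .
\end{equation}

\emph{The flux is small.} Put $c_*=b\cdot v>0$, so that $w'=c_*\partial_zw$. The linear flux of norm through a line $z=\mathrm{const}$ is
\[
J(z)=c_*|w(z)|_2^2-2\sum_jC_j\int_{z-b_j}^z\sum_m\mathrm{Im}\big(\overline w\;w(\cdot+e_j)\big)(z',m)\,dz' .
\]
Translation by $e_j$ increases $z$ by $b_j$, so
\[
\partial_zJ=\sum_m\big[c_*\partial_z|w|^2-2\,\mathrm{Im}(\overline w\Delta w)\big].
\]
Multiplying (\ref{trunc}) by $\overline w$ and taking imaginary parts gives
\[
\frac{c_*\partial_z|w|^2}{1+\mu\beta|w|^2}-2\,\mathrm{Im}(\overline w\Delta w)
=\frac{2\,\mathrm{Im}(\overline wh_0)}{1+\mu\beta|w|^2}.
\]
We therefore introduce
\[
\tilde J=J+c_*\sum_m\Big(\int_0^{|w|^2}\frac{ds}{1+\mu\beta s}-|w|^2\Big).
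\]
The added terms vanish where $\beta=0$. Hence $|\tilde J-J|\lesssim\delta^4$, and
\[
|\partial_z\tilde J|\lesssim\sum_m|w||h_0|+\delta^4\,\big|\partial_z[\varphi(z/R)]\big| .
\]
The integral of the last term does not depend on $R$. Since $|J(0)|\lesssim\eps^{-6}\alpha^2$, (\ref{src}) yields
\begin{equation}\label{flux}
\sup_z|J(z)|\lesssim\eps^{-6}\alpha^2+\delta^3 .
\end{equation}

\emph{The flux controls the solution.} Fix $z_0$, and let $\tilde A=\lambda e^{iKz_0}A+(\mathcal I\cL w)(z_0)$. We have $w=\lambda e^{iKz}A+\cR\cL w$. By (\ref{src}) and the kernel bounds for $\Gamma$ and $\rho$,
\[
|w(z)-e^{iK(z-z_0)}\tilde A|_2\lesssim\eps^{-3}\alpha\qquad(|z-z_0|\le b_1+b_2).
\]
By Parseval's identity, the flux of $e^{iK(z-z_0)}\tilde A$ is the quadratic form in $\tilde A$ with symbol
\[
c_*-\sum_j2C_jb_j\sin k_j=\sigma(\theta),\qquad k=K(\theta)b+\theta p^\perp .
\]
This symbol is bounded below by Lemma~\ref{curve}. Young's inequality then gives
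\[
|w(z_0)|_2^2\lesssim|J(z_0)|+\eps^{-6}\alpha^2 .
\]
Together with (\ref{flux}), this proves (\ref{apriori}).

\emph{Conclusion.} For small $\eps$, (\ref{apriori}) excludes solutions of $w=\lambda\mathcal Tw$ with $\|w\|_{X_R}=\delta$. By the Leray--Schauder theorem, $\mathcal T$ has a fixed point $w_R$ in the ball of radius $\delta$. Its extension satisfies $\|w_R\|_X+\|\partial_zw_R\|_X\lesssim\delta$. As $R\to\infty$, a subsequence converges locally uniformly on $G$ to a solution $w$ of (\ref{w}). By Fatou's lemma, $w$ obeys the same bounds.

On each line $m=\mathrm{const}$, the points $n-vt$ are spaced by $b\cdot p$ in $z$. So Sobolev's inequality on unit intervals gives (\ref{strip}), for any $c<c_0$. Finally, the kernels in $\cR$ are summable, and the identity $w_R=e^{iKz}A+\cR\cL w_R$ passes to the limit by dominated convergence. Thus $w$ determines $A$.
\end{proof}

\subsection{Periodic lattices and arbitrary rational directions}

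With periodic boundary conditions, which are those used in \cite{GFB}, condition (\ref{cond}) is not needed.

\begin{theorem}\label{per}
Let $v$ be regular. There are $c,\eps_0,K_0>0$ with the following property. Let $0<\eps_1<\eps_0$ and
\[
K_0/\eps_1\le N_1,N_2\le e^{c/\eps_1}.
\]
Then for all $\omega\in\omega_0+[\eps_1^2,2\eps_1^2]$, outside finitely many closed intervals of total length at most $e^{-c/\eps_1}$, the $N_1\times N_2$ lattice has a solution (\ref{ans}) with $u=Q+w$ and
\[
\sup_t\sum_n|w(n-vt)|^2\le e^{-c/\eps_1}.
\]
\end{theorem}

\begin{proof}
Write (\ref{prof}) as $E(u)=0$, where
\[
E(u)=\frac{\cL u-F(u)}{1+\mu|u|^2}=\frac{\omega u+iu'-2\nu|u|^2u}{1+\mu|u|^2}-\Delta u .
\]
This map is a gradient. The only term for which this is not evident is $iu'/(1+\mu|u|^2)$. It is the gradient of
\[
\frac12\int\frac{\ln(1+\mu|u|^2)}{\mu|u|^2}\,\mathrm{Re}(i\overline uu'),
\]
the quotient being read as $1$ when $\mu|u|^2=0$. So the derivative $\cA$ of $E$ at $Q$ is a symmetric operator. It satisfies
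\begin{equation}\label{A}
(1+\mu|Q|^2)\cA w=(\cL-\cV)w+O(|f||Q||w|),
\end{equation}
and in particular $\|(\cA-\cL)w\|\lesssim\eps^2\|w\|_{H^1}$. Hence $\cA$ is self-adjoint on the domain $H^1$, has compact resolvent, and is analytic in $\omega$. By Rellich's theorem \cite[Theorem VII.3.9]{Ka}, its eigenvalues and eigenvectors form analytic branches.

\emph{Small eigenvalues are few.} Let $w$ lie in the span of the eigenvectors with $|\lambda|\le\eps_1^3$, with $\|w\|=1$, and put $h=\cL w$. By (\ref{A}),
\begin{equation}\label{small}
\|h-\cV w\|\lesssim\eps^3,\qquad\|h\|\lesssim\eps^2,\qquad\|w'\|\lesssim1 .
\end{equation}
So the projection on the Fourier modes with $|D|\le1$ is injective on this span. There are $O(N_1N_2)$ such modes, and therefore $O(N_1N_2)$ such eigenvalues.

\emph{Small eigenvalues increase with $\omega$.} Let $w$ be as above and $w_1=(1-P)w$. By (\ref{small}), the part of $w_1$ with $|D|>\eps^{3/2}$ has norm $O(\eps^{1/2})$. Applying Lemma~\ref{count} to the rest gives $\|\psi^2w_1\|=o(1)$. Next, $Pw=\Gamma h$, so
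\[
(1-\cV\Gamma)h=\cV w_1+O(\eps^3)=o(\eps^2)\quad\text{in }L^2 .
\]
Lemma~\ref{Q}(iii) gives $\|Pw\|=o(1)$. Hence $\|\psi^2w\|=o(1)$.

The nonlinear terms of $E$ are at least cubic. Lemma~\ref{Q}(i) and (iv) therefore give
\[
|(\partial_\omega\cA)w-w|\lesssim\psi^2(|w|+|w'|).
\]
For a normalized eigenvector with $|\lambda|\le\eps_1^3$ we obtain
\[
\partial_\omega\lambda=\langle(\partial_\omega\cA)w,w\rangle=1+o(1)\in[1/2,2],
\]
once $\eps_0$ is small and $K_0$ is large.

\emph{Choice of frequencies.} Put $c=c_0/20$ and $\tau=e^{-4c/\eps_1}$, so that $\eta\le e^{-10c/\eps_1}$. Cover the frequency range by $O(1/\eps_1)$ intervals of length at most $\eps_1^3/4$. A branch that meets $[-\tau,\tau]$ over one of them stays in $[-\eps_1^3,\eps_1^3]$ over all of it. So there are $O(N_1N_2)$ such branches, and each lies in $[-\tau,\tau]$ over a closed interval of length at most $4\tau$. We remove these intervals. For small $\eps_1$ their total length is
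\[
O(N_1N_2\tau/\eps_1)\le e^{-c/\eps_1}.
\]

At the remaining frequencies, $\cA^{-1}:L^2\to H^1$ has norm $O(1/\tau)$, while $\|E(Q)\|\lesssim\eta$. By (\ref{sob}), the second derivative of $E:H^1\to L^2$ is uniformly bounded near $Q$. Since $\eta/\tau^2\to0$, the map $w\mapsto w-\cA^{-1}E(Q+w)$ is a contraction of a ball of radius $O(\eta/\tau)$ in $H^1$. Its fixed point has the required bound by (\ref{sob}).
\end{proof}

\subsection{The quasi-collapse instability}\label{stab}

In \cite{GFB} the quasi-collapse of mobile breathers is detected by an unstable Floquet eigenvalue. We now prove that broad DNLS breathers have such an eigenvalue.

\begin{theorem}\label{uns}
Let $\mu=0$. Let $u$ be a solution from Theorem~\ref{inf} with $A=0$, or from Theorem~\ref{per} with $N\ge\eps^{-3}$. For small $\eps$, the linearization of (\ref{sal}) about (\ref{ans}) has a nonzero solution
\[
e^{(i\omega+s)t}\,W(n-vt),\qquad W\in H^1(G/\Lambda),\qquad s=(\tau_*+o(1))\eps^3\in\R .
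\]
The constant $\tau_*>0$ is given by (\ref{tau}).
\end{theorem}

\begin{proof}
Functions need no longer be symmetric. Let $\tilde\cB$ be $\eps^{-2}$ times the derivative of $\cL-F$ at $u$. We must solve $\tilde\cB W=i\lambda W$, with $s=\eps^2\lambda$. We put $\lambda=\eps\tau$, where $\tau$ ranges over a compact subset of $(0,\infty)$. The notation $O(\eps^\infty)$ means $O(\eps^j)$ for every $j$.

\emph{A model on the plane.} Let $U$ be as in Lemma~\ref{Q}(v). Let $\ell=\chi\,\eps^{-2}D+(1-\chi)\ell_0$, with $\chi$ and $D$ evaluated at $\kappa+\eps\xi\in\R^2$. Then $\ell\asymp\langle\xi\rangle^2$ and
\[
\ell=\ell_0+\eps\ell_3+\eps^2\ell_4+O(\eps^3\langle\xi\rangle^5),\qquad
\ell_3=-\tfrac16\sum_jv_j\xi_j^3,\quad\ell_4=-\tfrac1{12}\sum_ja_j\xi_j^4 .
\]
The same remainder bound holds after applying $\xi\cdot\nabla$. Also $\ell U=g|U|^2U+O(\eps^\infty)$ in the Schwartz space. Since $\cB_0$ is invertible on symmetric functions, it follows that
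\begin{equation}\label{U1}
U=U_0-\eps\,\cB_0^{-1}\ell_3U_0+o(\eps)\quad\text{in }H^2 .
\end{equation}

Put $\cB W=\ell W-g(2|U|^2W+U^2\overline W)$. Let $\Pi$ be the orthogonal projection on the real span of $iU,\partial_1U,\partial_2U$, and let $\Pi_0$ be its limit. On this span $\cB=O(\eps^\infty)$. The operator $(\cB+\Pi-i\lambda)(\ell-i\lambda)^{-1}$ converges in norm to the invertible operator $(\cB_0+\Pi_0)\ell_0^{-1}$. So
\[
\cG_\lambda=(\cB+\Pi-i\lambda)^{-1}
\]
is uniformly bounded on $L^2$. It also preserves bounded sets of the Schwartz space, as one sees by moving $\Pi$ and the potential terms to the right side and inverting $\ell-i\lambda$ repeatedly.

Symmetric functions are orthogonal to $i$ times symmetric functions. On symmetric functions $\Pi=0$ and $\cG_0=\cB^{-1}$. If $\phi$ lies in the range of $\Pi$, then $i\phi$ is symmetric and $\cG_\lambda\phi=\phi+\lambda\cG_\lambda i\phi+O(\eps^\infty)$. Using this twice, with $\cG_\lambda^*=\cG_{-\lambda}$, we get for $\phi,\tilde\phi$ in that range
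\begin{equation}\label{form}
\langle\phi-\cG_\lambda\phi,\tilde\phi\rangle=\lambda^2\langle\cG_\lambda i\phi,i\tilde\phi\rangle+O(\eps^\infty).
\end{equation}

\emph{The limit of this form.} Parametrize the range of $\Pi$ by $\beta\in\R^3$, through
\[
i\phi=(2\beta_0+\eps\ell_1)U,\qquad\ell_1=\beta_1\xi_1+\beta_2\xi_2 .
\]
For odd real polynomials $P_1,P_2$ in $\xi$ put
\[
[P_1,P_2]=\langle\cB_0^{-1}P_1U_0,P_2U_0\rangle .
\]
This form is positive definite, because $P_1U_0$ is odd and purely imaginary. From (\ref{U1}),
\[
\langle P_1U,U\rangle=-2\eps[P_1,\ell_3]+o(\eps).
\]
The dilation generator $\Theta=1+y\cdot\nabla$ is skew-adjoint. For a real symbol $P_1$ it satisfies $\langle P_1U,\Theta U\rangle=\frac12\langle(\xi\cdot\nabla P_1)U,U\rangle$. Applying $\Theta$ to the equation for $U$ gives
\[
\cB\Theta U=(-2+\vartheta)U+O(\eps^\infty),\qquad
\vartheta=\xi\cdot\nabla\ell-2\ell+2=\eps\ell_3+2\eps^2\ell_4+O(\eps^3\langle\xi\rangle^5).
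\]
Thus $i\phi=-\beta_0\cB\Theta U+\Xi+O(\eps^\infty)$, with $\Xi=(\beta_0\vartheta+\eps\ell_1)U$. Up to $O(\eps^\infty)$,
\[
\langle\cG_0i\phi,i\phi\rangle
=-\beta_0^2\langle\vartheta U,\Theta U\rangle-2\eps\beta_0\langle\ell_1U,\Theta U\rangle+\langle\cB^{-1}\Xi,\Xi\rangle .
\]
After division by $\eps^2$, the three terms on the right tend to
\[
\beta_0^2\big(3[\ell_3,\ell_3]-4\langle\ell_4U_0,U_0\rangle\big),\qquad
2\beta_0[\ell_1,\ell_3],\qquad
[\beta_0\ell_3+\ell_1,\beta_0\ell_3+\ell_1].
\]
Their sum is the positive definite form
\[
\mathsf q(\beta)=\frac{\beta_0^2}{3}\sum_ja_j\|\partial_j^2U_0\|^2+[2\beta_0\ell_3+\ell_1,\,2\beta_0\ell_3+\ell_1].
\]

Now expand $\cG_\lambda=\cG_0+\lambda\cG_0i\cG_0+\lambda^2\cG_0i\cG_0i\cG_0+O(\lambda^3)$. The linear term contributes nothing to the right side of (\ref{form}), by the orthogonality noted above. In the quadratic term we use $\cG_0i\phi\to-\beta_0\Theta U_0$. It follows that the matrix of (\ref{form}), divided by $\eps^4\tau^2$, converges uniformly in $\tau$ to the symmetric matrix of
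\[
\mathsf q(\beta)-c_1\tau^2\beta_0^2,\qquad
c_1=\langle(\cB_0+\Pi_0)^{-1}i\Theta U_0,\,i\Theta U_0\rangle>0 .
\]
Its determinant changes sign at $\tau=\tau_*$, where
\begin{equation}\label{tau}
\tau_*^2=c_1^{-1}\min_{\beta_1,\beta_2}\mathsf q(1,\beta_1,\beta_2)>0 .
\end{equation}

\emph{Return to the lattice.} Let $\iota W$ be the sum of the $\Lambda$-translates of $P(\eps e^{i\kappa\cdot x}W(\eps x))$, restricted to $G$. Take $W$ in a bounded set of the Schwartz space. Then the cutoff $P$ changes it by $O(\eps^\infty)$. Distinct translates overlap by $O(\eps^\infty)$, since $\eps N\ge\eps^{-2}$. In particular, the periodized planar solution of (\ref{Z}) solves the periodic equation up to $O(\eps^\infty)$, so the contraction in Lemma~\ref{Q} gives $\|u-\iota U\|_\infty=O(\eps^\infty)$. Hence, on such sets and up to $O(\eps^\infty)$, the map $\iota$ preserves scalar products and
\[
(\tilde\cB+\tilde\Pi)\iota=\iota(\cB+\Pi),
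\]
where $\tilde\Pi$ is the orthogonal projection on $\iota(\mathrm{ran}\,\Pi)$.

We claim that $\tilde\cB+\tilde\Pi-i\lambda$ has an inverse $\tilde\cG_\lambda$ bounded by a power of $1/\eps$. Since $u-Q$ is exponentially small, we may replace $u$ by $Q$ in proving this. Put
\[
R_s=(\cL-is)^{-1},\qquad\cV_1=\cV-\eps^2\tilde\Pi .
\]
Then $\|R_s\|\lesssim\eps^{-3}$ and $\|\psi^{-2}\cV_1\psi^{-2}\|\lesssim\eps^2$. The proof of Lemma~\ref{Q}(iii) applies to $1-\cV_1PR_s$ without the symmetry restriction, because $\cB_0+\Pi_0$ has no kernel. This operator is therefore uniformly invertible on $L^2$. As in Lemma~\ref{lin}, it is then uniformly invertible on $\psi^2L^2$. A dyadic decomposition in $|D|$ and Lemma~\ref{count} give
\[
\|\psi^2(1-P)R_s\psi^2\|\lesssim1+\sum_{\substack{t\ \mathrm{dyadic}\\ \eps^3\le t\le1}}\frac{t+1/N}{\eps t}\lesssim\frac{|\ln\eps|}{\eps}.
\]
So $\cV_1(1-P)R_s$ has norm $O(\eps|\ln\eps|)$ on $\psi^2L^2$, and $1-\cV_1R_s$ is uniformly invertible there. The formula
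\[
(\cL-is-\cV_1)^{-1}=R_s+R_s(1-\cV_1R_s)^{-1}\cV_1R_s
\]
proves the claim.

It follows that $\tilde\cG_\lambda\iota\phi=\iota\cG_\lambda\phi+O(\eps^\infty)$. So the form $\langle\iota\phi-\tilde\cG_\lambda\iota\phi,\iota\tilde\phi\rangle$ differs from (\ref{form}) by $O(\eps^\infty)$. Its determinant is continuous in $\tau$, and must vanish at some $\tau=\tau_*+o(1)$. At this value there is $\phi\ne0$ such that $W=\tilde\cG_\lambda\iota\phi$ satisfies $\tilde\Pi W=\iota\phi$. Then $W\neq0$ and $(\tilde\cB-i\lambda)W=0$.
\end{proof}

\section{Conclusions and open problems}\label{concl}

Mobile breathers made of a core and a small background, found numerically in \cite{GFB} along the strong coupling axis, have exact counterparts at small amplitude for every anisotropy and every Salerno parameter. They are not confined to the axes. On periodic lattices all rational directions occur. On the infinite lattice, under (\ref{cond}), they form an infinite-dimensional family, and their motion requires no background of plane waves. For the DNLS equation, broad breathers are linearly unstable at every velocity that we can treat.

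The results have definite limits. The admissible amplitudes depend on the couplings and the velocity, so we do not validate the particular narrow solutions of \cite{GFB}, nor their fission instability. We bound the background only from above, and we do not follow the nonlinear development of the instability. Irrational directions are not covered. On the infinite lattice we also leave open the velocities that violate (\ref{cond}), which include all small ones. For these the flux used above is no longer positive on resonant waves, and another way of controlling the background will be needed.

\end{document}
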